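\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mes}{mes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Efimov asymptotics in Fock space]
{Efimov asymptotics for a Hamiltonian in Fock space.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albeverio, Lakaev and Rasulov studied a three-particle model operator $H$ in
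a cut Fock space. They showed that $H$ has finitely many eigenvalues below
its essential spectrum if an associated Friedrichs model has a threshold
eigenvalue, and that the counting function of these eigenvalues grows
logarithmically if it has a threshold resonance. A short self-contained
proof of both statements is given, under weaker assumptions. The
Birman--Schwinger operator is compared, in the Hilbert--Schmidt norm, with a
periodic convolution operator whose eigenvalues are explicit. The comparison
uses only the leading term of the Fredholm determinant at the threshold and
needs no rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short and complete proof of the theorem
of Albeverio, Lakaev and Rasulov \cite{ALR} on the discrete spectrum of a
model operator $H$, which describes three lattice particles whose number is
not conserved.

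Efimov \cite{Efi} predicted that two-particle resonances at zero energy can
produce infinitely many three-particle bound states. The first proof is due
to Yafaev \cite{Yaf}. Sobolev \cite{Sob} (see also Tamura \cite{Tam}) showed
that the number of eigenvalues below $z<0$ behaves like $\cU_0|\log|z||$ as
$z\to-0$. For lattice Schr\"odinger operators the effect was established in
\cite{Lak93} and the asymptotics in \cite{ALM}.

For the operator $H$, the role of the two-particle Hamiltonians is played by
generalized Friedrichs models $h(p)$. Let $m$ be the bottom of the essential
spectrum of $h(0)$. The main theorem of \cite{ALR} makes two assertions:

(i) if $m$ is an eigenvalue of $h(0)$, then $H$ has finitely many
eigenvalues below $m$;

(ii) if $h(0)$ has a resonance at $m$, then the number $N(z)$ of eigenvalues
of $H$ below $z$ satisfies $N(z)\sim\cU_0|\log|z-m||$ as $z\to m-0$, with
$0<\cU_0<\infty$.

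The proof of (ii) in \cite{ALR} follows Sobolev's scheme. The Fredholm
determinant of $h(p)$ is expanded with a H\"older remainder; this involves
following the minimum of the dispersion as $p$ varies, and the lemmas of
Hadamard and Morse. The Birman--Schwinger operator is then reduced in
several steps to a truncated convolution, modulo compact operators that are
norm continuous up to the threshold. Finally, a perturbation lemma and a
Szeg\H{o} type theorem are taken from \cite[Lemma 4.9, Theorem 4.5]{Sob}.
The later treatments known to us keep this scheme; see \cite{BT}, the recent
paper \cite{Lak26}, and \cite{MRT} for a related operator matrix.

Our simplification comes from allowing a much larger error. An error whose
squared Hilbert--Schmidt norm is $o(|\log|z-m||)$ does not affect the
asymptotics, even if it is unbounded as $z\to m-0$. We may therefore keep
only a shell of momenta $|z-m|^{1/2}\ll|p|\ll1$. On this shell the
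Birman--Schwinger kernel is $1+o(1)$ times a homogeneous kernel, and no rate
is needed for the $o(1)$. Thus only the leading term of the determinant
matters, and it is found by dominated convergence. In logarithmic
coordinates we then join the two ends of the shell. The resulting operator
is diagonalized by Fourier series, and counting its eigenvalues amounts to
counting points of an arithmetic progression in finitely many intervals. The
expansion with remainder, the continuity up to the threshold, the two
results of \cite{Sob} and the description of the whole essential spectrum
are all dispensed with.

Several ingredients are not new. The Birman--Schwinger kernel, its
homogeneous approximation, and the use of logarithmic coordinates and
spherical harmonics come from \cite{Sob,ALR}. The kernel estimate in (i) is
that of \cite{ALR}, and the symmetrization in $p$ used in
Lemma~\ref{lem:lead} appears, for another purpose, in the appendix of that
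paper. The Schur complement of $H$ was studied in \cite{IT}. Comparison with
a circulant in the normalized Hilbert--Schmidt norm is a classical way to
find the eigenvalue distribution of Toeplitz matrices \cite{GS,Gray}, and
Sobolev's treatment of the truncated convolution also rests on Toeplitz
theory. Here we apply that comparison to the Birman--Schwinger operator
itself. Only textbook facts are used without proof.

The paper is arranged as follows. Section 2 introduces $H$ and states the
theorem. Section 3 treats the determinant of $h(p)$ at the threshold.
Section 4 contains the Birman--Schwinger principle and locates the bottom of
the essential spectrum. Parts (i) and (ii) are proved in Sections 5 and 6.

We use the following conventions. The torus $\T^3=\R^3/(2\pi\Z)^3$ carries
Lebesgue measure, and $p^2=|p|^2$. The letters $c,C$ denote positive
constants that depend only on the model. An integral operator and its kernel
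are denoted by the same letter, and $\|\cdot\|_2$ is the Hilbert--Schmidt
norm.

\section{The model operator and the main theorem}

Let $\cH_0=\C$, $\cH_1=L_2(\T^3)$, and let $\cH_2$ be the subspace of
symmetric functions in $L_2((\T^3)^2)$. The operator
$H=(H_{ij})_{i,j=0}^2$ acts in $\cH_0\oplus\cH_1\oplus\cH_2$ by
\begin{align*}
(Hf)_0&=u_0f_0+\int v(q)f_1(q)\,dq,\\
(Hf)_1(p)&=v(p)f_0+u(p)f_1(p)+\int v(q)f_2(p,q)\,dq,\\
(Hf)_2(p,q)&=\tfrac12\bigl(v(p)f_1(q)+v(q)f_1(p)\bigr)+w(p,q)f_2(p,q).
\end{align*}
Here $u_0\in\R$, and $u,v,w$ are real functions subject to the assumptions
below. The operator $H$ is bounded and self-adjoint.

\begin{assumption}\label{as:w}
The function $w\in C^2((\T^3)^2)$ satisfies $w(p,q)=w(q,p)=w(-p,-q)$ and
attains its minimum $m$ only at $(0,0)$. Its Hessian at this point is
positive definite and has the form
\[
\begin{pmatrix}l_1W&l_2W\\ l_2W&l_1W\end{pmatrix},
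\]
where $W$ is a positive definite matrix, $l_1>0$ and $l_2\ne0$.
\end{assumption}

\begin{assumption}\label{as:uv}
The function $u\in C^2(\T^3)$ attains its minimum only at $0$, and this
minimum is non-degenerate. The function $v$ is continuous and even.
\end{assumption}

For $p\in\T^3$ and $z\le m$ put
\[
\Lambda(p,z)=\int\frac{v^2(q)\,dq}{w(p,q)-z},\qquad
\Delta(p,z)=u(p)-z-\tfrac12\Lambda(p,z).
\]
The integral converges because the minimum of $w$ is non-degenerate.

\begin{assumption}\label{as:L}
$\Lambda(p,m)\le\Lambda(0,m)$ for all $p\in\T^3$.
\end{assumption}

The function $\Delta(p,\cdot)$ is the Fredholm determinant of the
generalized Friedrichs model $h(p)$, which acts in $\cH_0\oplus\cH_1$ by
\[
(h(p)f)_0=u(p)f_0+\frac1{\sqrt2}\int v(q)f_1(q)\,dq,\qquad
(h(p)f)_1(q)=\frac{v(q)}{\sqrt2}f_0+w(p,q)f_1(q).
\]

\begin{definition}[\cite{ALR}]\label{def:res}
The operator $h(0)$ has a \emph{resonance at $m$} if $u(0)\ne m$ and the
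equation
\begin{equation}\label{eq:res}
\psi(q)=\frac{v(q)}{2(u(0)-m)}\int\frac{v(t)\psi(t)\,dt}{w(0,t)-m}
\end{equation}
has a solution $\psi\in C(\T^3)$ with $\psi(0)\ne0$.
\end{definition}

To describe the coefficient in the asymptotics, set $s=l_2/l_1$ and
$\kappa=\sqrt{1-s^2}$. Assumption~\ref{as:w} gives $0<|s|<1$. With $P_\ell$
the Legendre polynomials, define
\begin{gather}
S(x,t)=\frac1{4\pi^2\kappa\,(\cosh x+st)},\qquad x\in\R,\ |t|\le1,
\label{eq:S}\\
\widehat S_\ell(y)=2\pi\int_\R\int_{-1}^1S(x,t)P_\ell(t)\cos(xy)\,dt\,dx,
\qquad \ell=0,1,2,\dots,\label{eq:Sl}\\
U(\mu)=\frac1{4\pi}\sum_{\ell=0}^\infty(2\ell+1)
\mes\{y\in\R:\widehat S_\ell(y)>\mu\},\qquad\mu>0.\label{eq:U}
\end{gather}

Let $\tau_{ess}(H)=\inf\sigma_{ess}(H)$, and let $N(z)$ be the rank of the
spectral projection of $H$ for $(-\infty,z)$. For $z\le\tau_{ess}(H)$ this
is the number of eigenvalues below $z$, counted with multiplicity.

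\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:w}, \ref{as:uv} and \ref{as:L} hold.

{\rm(i)} Suppose that $m$ is an eigenvalue of $h(0)$ and that $v$ is
H\"older continuous with exponent $\theta>1/2$. Then $\tau_{ess}(H)=m$, and
$H$ has finitely many eigenvalues below $m$.

{\rm(ii)} Suppose that $h(0)$ has a resonance at $m$. Then
$\tau_{ess}(H)=m$, the eigenvalues of $H$ below $m$ form an infinite
sequence converging to $m$, and
\begin{equation}\label{eq:main}
\lim_{z\to m-0}\frac{N(z)}{|\log|z-m||}=\cU_0,\qquad
\text{where }\ \cU_0=U(1)\in(0,\infty).
\end{equation}
In particular, $\cU_0$ depends only on the ratio $l_1/l_2$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ALR} (Theorem 2.13 of the 2005 arXiv
text), whose hypotheses are stronger. There the third derivatives of $w$ are
H\"older continuous, $u$ is even, $v$ is H\"older continuous with exponent
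$\theta>1/2$ in both parts, and $0$ is the only maximum point of
$\Lambda(\cdot,m)$. For part (i) it is also assumed there that
$\Lambda(0,m)-\Lambda(p,m)>cp^2$ for small $p\neq0$.
\end{remark}

\section{Threshold properties of the operators $h(p)$}

We first normalize the problem. Replacing $H$ by $H-m$, we assume from now
on that $m=0$. We identify $\T^3$ with $[-\pi,\pi]^3$ and take $Jp$ as the
new variable, where $J=(l_1W/2)^{1/2}$. The Jacobian is absorbed in $v$,
which becomes $(\det J)^{-1/2}v\circ J^{-1}$. This replaces $H$ and $h(p)$
by unitarily equivalent operators of the same form, and it preserves
$\Lambda$, $\Delta$ and equation \eqref{eq:res}. The variables now range
over $\Omega=J[-\pi,\pi]^3$, a compact convex symmetric neighbourhood of the
origin.

By Taylor's formula,
\begin{equation}\label{eq:Q}
w(p,q)=Q(p,q)+o(p^2+q^2)\ \text{ as }p,q\to0,\qquad
Q(p,q)=p^2+2s\,p\cdot q+q^2,
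\end{equation}
and the form $Q$ is positive definite. Since the minima of $w$ and $u$ are
unique and non-degenerate, for all $p,q\in\Omega$ we have
\begin{equation}\label{eq:bounds}
\begin{gathered}
c(p^2+q^2)\le w(p,q)\le C(p^2+q^2),\qquad|\nabla w|^2\le Cw,\\
cp^2\le u(p)-u(0)\le Cp^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:thr}
If $0$ is an eigenvalue of $h(0)$, then $\Delta(0,0)=0$ and $v(0)=0$. If
$h(0)$ has a resonance at $0$, then $\Delta(0,0)=0$ and $v(0)\ne0$.
\end{lemma}

\begin{proof}
Let $h(0)f=0$ with $f\ne0$. The second component of this equation gives
$f_1=-f_0v/(\sqrt2\,w(0,\cdot))$, so $f_0\ne0$. Since $|q|^{-2}$ is not
square integrable near the origin, $v(0)=0$. The first component reads
$f_0\Delta(0,0)=0$.

In the resonant case $\psi$ is a multiple of $v$ by \eqref{eq:res}. Hence
$v(0)\ne0$, and \eqref{eq:res} reduces to $\Lambda(0,0)=2u(0)$.
\end{proof}

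\begin{lemma}\label{lem:pos}
Let $\Delta(0,0)=0$. Then for all $p\in\Omega$ and $\eps>0$
\[
\Delta(p,0)\ge cp^2,\qquad
\eps^2\le\Delta(p,-\eps^2)-\Delta(p,0)\le\eps^2+C\eps.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:bounds},
Assumption~\ref{as:L} and the identity
\begin{equation}\label{eq:D0}
\Delta(p,0)=u(p)-u(0)+\tfrac12\bigl(\Lambda(0,0)-\Lambda(p,0)\bigr).
\end{equation}
The other two follow from
\[
0\le\Lambda(p,0)-\Lambda(p,-\eps^2)
=\int_\Omega\frac{\eps^2v^2(q)\,dq}{w(p,q)(w(p,q)+\eps^2)}
\le C\int_{\R^3}\frac{\eps^2\,dq}{q^2(q^2+\eps^2)}=2\pi^2C\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lead}
Let $h(0)$ have a resonance at $0$. Then
\begin{equation}\label{eq:lead}
\lim_{p\to0}\frac{\Delta(p,0)}{|p|}=\pi^2\kappa\,v^2(0),
\end{equation}
and $\Delta(p,0)\ge c|p|$ for all $p\in\Omega$.
\end{lemma}

\begin{proof}
Since $v$ and $w$ are even, so is $\Lambda(\cdot,0)$. Therefore
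\[
\Lambda(0,0)-\Lambda(p,0)=\int_\Omega v^2(q)g(p,q)\,dq,\qquad
g(p,q)=\frac1{w(0,q)}-\frac1{2w(p,q)}-\frac1{2w(-p,q)}.
\]
By \eqref{eq:bounds}, the function $1/w$ is at most $C|q|^{-2}$, and its
second derivatives in $p$ are bounded by
$C(w^{-2}+|\nabla w|^2w^{-3})\le C|q|^{-4}$. As $g$ is a symmetric second
difference of $1/w$, we get
\begin{equation}\label{eq:g}
|g(p,q)|\le C\min\{|q|^{-2},\,p^2|q|^{-4}\}.
\end{equation}

Write $p=\rho\xi$ with $\rho=|p|$ and substitute $q=\rho k$:
\[
\frac{\Lambda(0,0)-\Lambda(p,0)}{|p|}
=\int_{\Omega/\rho}v^2(\rho k)\,\rho^2g(\rho\xi,\rho k)\,dk.
\]
By \eqref{eq:g} the integrand is dominated by
$C\min\{|k|^{-2},|k|^{-4}\}\in L_1(\R^3)$. Let $p\to0$ along a sequence for
which $\xi$ converges to some $\xi_0$; every sequence has such a
subsequence. Put $a=s\xi_0$ and $F(k)=(k^2+\kappa^2)^{-1}$, so that
$1/Q(\pm\xi_0,k)=F(k\pm a)$. By \eqref{eq:Q} and dominated convergence, the
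integral tends to $v^2(0)I$, where
\[
I=\lim_{R\to\infty}\int_{|k|<R}
\Bigl(\frac1{k^2}-\frac{F(k+a)+F(k-a)}2\Bigr)dk.
\]
The shifts by $\pm a$ can be dropped. Indeed, shifting the ball $|k|<R$ adds
and removes two sets of the same volume $O(R^2)$, on which
$F=R^{-2}+O(R^{-3})$. So it changes the integral of $F$ by $O(1/R)$. Hence
\[
I=\int_{\R^3}\Bigl(\frac1{k^2}-\frac1{k^2+\kappa^2}\Bigr)dk=2\pi^2\kappa.
\]
This value does not depend on $\xi_0$, so \eqref{eq:lead} follows from
\eqref{eq:D0} and \eqref{eq:bounds}. The bound $\Delta(p,0)\ge c|p|$ holds
near the origin by \eqref{eq:lead}, since $v(0)\neq0$, and elsewhere by
Lemma~\ref{lem:pos}.
\end{proof}

\section{The Birman--Schwinger principle and the bottom of the essential
spectrum}

For a bounded self-adjoint operator $A$, let $n(\mu,A)$ be the rank of its
spectral projection for $(\mu,\infty)$. By the variational principle (see,
e.g., \cite{BS}), $n(\mu,A)$ is the supremum of the dimensions of subspaces
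on which the form of $A-\mu$ is strictly positive. This gives Weyl's
inequality $n(\mu+\eta,A+B)\le n(\mu,A)+n(\eta,B)$. For a self-adjoint
Hilbert--Schmidt operator $B$ and $\eta>0$ we have
$n(\eta,B)\le\eta^{-2}\|B\|_2^2$, and therefore
\begin{equation}\label{eq:weyl}
n(\mu+\eta,A+B)\le n(\mu,A)+\eta^{-2}\|B\|_2^2.
\end{equation}

By Lemma~\ref{lem:thr}, $\Delta(0,0)=0$ in both parts of the theorem, and we
assume this from now on. Then $\Delta(p,z)\ge|z|$ for $z<0$ by
Lemma~\ref{lem:pos}. Thus
\begin{equation}\label{eq:T}
T_z(p,q)=\frac{v(p)v(q)}
{2\sqrt{\Delta(p,z)}\,(w(p,q)-z)\sqrt{\Delta(q,z)}},\qquad z<0,
\end{equation}
is a bounded real symmetric kernel. It defines a self-adjoint
Hilbert--Schmidt operator in $\cH_1=L_2(\Omega)$.

\begin{lemma}\label{lem:bs}
For every $z<0$ one has $n(1,T_z)\le N(z)\le n(1,T_z)+1$.
\end{lemma}

\begin{proof}
Let $D=H_{22}-z\ge|z|$, and let $\Delta_z$ be multiplication by
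$\Delta(\cdot,z)$. From the definition of $H$,
\[
(H_{12}D^{-1}H_{21}f_1)(p)=\tfrac12\Lambda(p,z)f_1(p)
+\frac{v(p)}2\int_\Omega\frac{v(q)f_1(q)}{w(p,q)-z}\,dq,
\]
that is,
$H_{11}-z-H_{12}D^{-1}H_{21}=\Delta_z^{1/2}(1-T_z)\Delta_z^{1/2}$.
Completing the square, we find for $f=(0,f_1,f_2)$ that
\[
((H-z)f,f)=((1-T_z)g_1,g_1)+\|g_2\|^2,
\]
where $g_1=\Delta_z^{1/2}f_1$ and $g_2=D^{1/2}f_2+D^{-1/2}H_{21}f_1$. The
map $(f_1,f_2)\mapsto(g_1,g_2)$ is a linear bijection of
$\cH_1\oplus\cH_2$. So the largest dimension of a subspace of
$\cH_1\oplus\cH_2$ on which $H-z$ is strictly negative equals $n(1,T_z)$.
Adding the one-dimensional space $\cH_0$ increases it by at most one.
\end{proof}

\begin{corollary}\label{cor:ess}
$\tau_{ess}(H)=0$.
\end{corollary}

\begin{proof}
For $z<0$ the number $N(z)$ is finite by Lemma~\ref{lem:bs}. For $z>0$ it is
infinite, because the form of $H-z$ is strictly negative on the
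infinite-dimensional space of vectors $(0,0,f_2)$ with $f_2$ vanishing
outside $\{w<z\}$.
\end{proof}

\section{Finiteness of the number of eigenvalues}

\begin{proof}[Proof of part {\rm(i)} of Theorem \ref{thm:main}]
By Lemma~\ref{lem:thr} we have $v(0)=0$, so $|v(p)|\le C|p|^\theta$. By
Lemma~\ref{lem:pos}, $\Delta(p,z)\ge cp^2$, and by \eqref{eq:bounds},
$w(p,q)-z\ge c|p||q|$. Hence
\[
|T_z(p,q)|\le C|p|^{\theta-2}|q|^{\theta-2}\qquad\text{for all }z<0.
\]
The right-hand side belongs to $L_2(\Omega^2)$ because $\theta>1/2$. By
Lemma~\ref{lem:bs}, $N(z)\le1+\|T_z\|_2^2\le C$ for all $z<0$. Together with
Corollary~\ref{cor:ess} this proves (i).
\end{proof}

\section{Asymptotics of the counting function}

We first count the eigenvalues of a periodic operator and then show that
$T_z$ is close to it. Since $\cosh x+st\ge(1-|s|)\cosh x$, the function
\eqref{eq:S} satisfies
\begin{equation}\label{eq:decay}
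0<S(x,t)\le Ce^{-|x|}.
\end{equation}
For $r\ge1$ let $B_r$ be the operator in $L_2((0,r)\times\Sph)$ with the
bounded symmetric kernel
\begin{equation}\label{eq:B}
B_r(x,\omega;x',\omega')=\sum_{j\in\Z}S(x-x'+jr,\,\omega\cdot\omega').
\end{equation}
To diagonalize it we use the Funk--Hecke formula \cite{Mul}: if
$\Phi\in C[-1,1]$ and $Y$ is a spherical harmonic of degree $\ell$, then
\[
\int_{\Sph}\Phi(\omega\cdot\omega')Y(\omega')\,d\omega'
=2\pi\,Y(\omega)\int_{-1}^1\Phi(t)P_\ell(t)\,dt.
\]

\begin{lemma}\label{lem:per}
The function $U$ is finite and continuous on $(0,\infty)$, and $U(1)>0$. For
every fixed $\mu>0$,
\[
n(\mu,B_r)=2rU(\mu)+O(1)\qquad\text{as }r\to\infty.
\]
\end{lemma}

\begin{proof}
Apply $B_r$ to $e^{iyx}Y(\omega)$, where $y\in(2\pi/r)\Z$ and $Y$ is a
spherical harmonic of degree $\ell$. The sum over $j$ turns the integral
over $(0,r)$ into an integral over $\R$, and the Funk--Hecke formula shows
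that the result is $\widehat S_\ell(y)e^{iyx}Y(\omega)$. These functions
form a complete system, so
\begin{equation}\label{eq:count}
n(\mu,B_r)=\sum_{\ell=0}^\infty(2\ell+1)\,
\#\{y\in(2\pi/r)\Z:\widehat S_\ell(y)>\mu\}.
\end{equation}

By \eqref{eq:decay} and the Cauchy--Schwarz inequality,
$|\widehat S_\ell(y)|\le C\|P_\ell\|_{L_2(-1,1)}=C(\ell+1/2)^{-1/2}$. So for
$\mu$ bounded away from zero, only a fixed finite set of $\ell$ contributes
to \eqref{eq:U} and \eqref{eq:count}. Again by \eqref{eq:decay}, each
$\widehat S_\ell$ is analytic in the strip $|\operatorname{Im}y|<1$, and it
tends to zero as $y\to\pm\infty$ by the Riemann--Lebesgue lemma. Hence it
takes each value $\mu>0$ at only finitely many real points. It follows that
$\{\widehat S_\ell>\mu\}$ is a finite union of bounded intervals, whose
measure is continuous in $\mu$. Thus $U$ is finite and continuous. An
interval of length $b$ contains $br/(2\pi)+O(1)$ points of $(2\pi/r)\Z$, so
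\eqref{eq:count} gives the stated asymptotics.

Finally, by convexity $\int_{-1}^1(\cosh x+st)^{-1}dt\ge2/\cosh x$, whence
\[
\widehat S_0(0)\ge\frac1{\pi\kappa}\int_\R\frac{dx}{\cosh x}=\frac1\kappa>1.
\]
So $\widehat S_0>1$ on an interval, and $U(1)>0$.
\end{proof}

For small $\eps>0$ put
\[
z=-\eps^2,\qquad L=|\log\eps|,\qquad
\Sigma=\{p:L\eps<|p|<1/L\}\subset\Omega,\qquad r=L-2\log L.
\]
The coordinates $p=L\eps e^x\omega$ identify $\Sigma$ with
$(0,r)\times\Sph$, and $dp=|p|^3dx\,d\omega$. So $f\mapsto|p|^{3/2}f$ is a
unitary map of $L_2(\Sigma)$ onto $L_2((0,r)\times\Sph)$. We use it to
regard $B_r$ as an operator in $L_2(\Omega)$ that vanishes on
$L_2(\Omega\setminus\Sigma)$. This does not change $n(\mu,B_r)$ for $\mu>0$.

\begin{lemma}\label{lem:hs}
Let $h(0)$ have a resonance at $0$. Then $\|T_z-B_r\|_2^2=o(L)$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
We estimate the difference outside the shell, then on the shell, and last
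the effect of joining its ends.

\emph{Step 1.} By Lemmas \ref{lem:pos} and \ref{lem:lead},
$\Delta(p,z)\ge c|p|$. With \eqref{eq:bounds} this gives
\[
\int_\Omega|T_z(p,q)|^2dq
\le\frac C{|p|}\int_{\R^3}\frac{dq}{|q|(q^2+p^2+\eps^2)^2}
=\frac{2\pi C}{|p|(p^2+\eps^2)}.
\]
The integral of the right-hand side over $\alpha<|p|<\beta$ is a constant
times $\log\frac{\beta^2+\eps^2}{\alpha^2+\eps^2}$. Hence its integral over
$\Omega$ is $O(L)$, and its integral over $\Omega\setminus\Sigma$ is
$O(\log L)$. Since the kernel is symmetric,
\begin{equation}\label{eq:out}
\|T_z\|_2^2=O(L),\qquad
\iint_{\Omega^2\setminus\Sigma^2}|T_z|^2\,dp\,dq=O(\log L).
\end{equation}

\emph{Step 2.} On $\Sigma$ we have $|p|<1/L$ and $\eps<|p|/L$. By the
continuity of $v$, Lemmas \ref{lem:pos} and \ref{lem:lead}, and
\eqref{eq:Q}, the three ratios
\[
\frac{v(p)}{v(0)},\qquad
\frac{\Delta(p,z)}{\pi^2\kappa\,v^2(0)|p|},\qquad
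\frac{w(p,q)-z}{Q(p,q)}
\]
tend to $1$ as $\eps\to0$, uniformly in $p,q\in\Sigma$. By \eqref{eq:T}, the
kernel
\[
K(p,q)=\frac1{2\pi^2\kappa\,|p|^{1/2}|q|^{1/2}Q(p,q)}
\]
therefore equals $(1+o(1))T_z(p,q)$ uniformly on $\Sigma^2$. Consequently
\begin{equation}\label{eq:in}
\iint_{\Sigma^2}|T_z-K|^2\,dp\,dq\le o(1)\|T_z\|_2^2=o(L).
\end{equation}

\emph{Step 3.} In the coordinates $(x,\omega)$, the operator in
$L_2(\Sigma)$ with kernel $K$ has the kernel
\[
|p|^{3/2}|q|^{3/2}K(p,q)
=\frac1{2\pi^2\kappa\,\bigl(|p|/|q|+|q|/|p|+2s\,\omega\cdot\omega'\bigr)}
=S(x-x',\omega\cdot\omega').
\]
This is the term $j=0$ of \eqref{eq:B}. By \eqref{eq:decay}, the sum of the
other terms is at most
\[
C\bigl(e^{-x}e^{-(r-x')}+e^{-(r-x)}e^{-x'}\bigr),\qquad 0<x,x'<r,
\]
and the $L_2$ norm of this function is bounded uniformly in $r$. Together
with \eqref{eq:out} and \eqref{eq:in} this proves the lemma.
\end{proof}

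\begin{proof}[Proof of part {\rm(ii)} of Theorem \ref{thm:main}]
Fix $\eta\in(0,1)$. By \eqref{eq:weyl} and Lemmas \ref{lem:bs} and
\ref{lem:hs},
\[
n(1+\eta,B_r)-o(L)\le N(z)\le n(1-\eta,B_r)+o(L).
\]
Divide by $|\log|z||=2L$. Since $r/L\to1$, Lemma~\ref{lem:per} yields
\[
U(1+\eta)\le\liminf_{z\to-0}\frac{N(z)}{|\log|z||}
\le\limsup_{z\to-0}\frac{N(z)}{|\log|z||}\le U(1-\eta).
\]
Letting $\eta\to0$ and using the properties of $U$ from
Lemma~\ref{lem:per}, we obtain \eqref{eq:main}. In particular, $N(z)$ is
finite for every $z<0$ and tends to infinity as $z\to-0$. So the negative
eigenvalues form an infinite sequence converging to $0$, which is
$\tau_{ess}(H)$ by Corollary~\ref{cor:ess}.
\end{proof}

\end{document}
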